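\documentclass[a4paper,11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage{enumerate}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\s}{\mathbb{S}}
\newcommand{\h}{\mathbb{H}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\pe}[2]{\langle #1,#2\rangle}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}

\title[Minimal surfaces in $\s^2\times\s^2$ and in $\s^3$]
{A short proof of the correspondence between minimal surfaces in
$\s^2\times\s^2$ and in $\s^3$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Torralbo and Urbano proved that, away from their complex points, the minimal
surfaces of $\s^2\times\s^2$ are locally the Gauss maps of pairs of minimal
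surfaces of $\s^3$ with equal Hopf differentials. We give a short
self-contained proof, in which each factor is handled separately by one linear
equation of first order. The argument also determines exactly which complex
points can be allowed.
\end{abstract}

\maketitle

\section{Introduction}

The Gauss map of a surface of $\s^3\subset\R^4$ takes values in the
Grassmannian of oriented $2$-planes, which is a product $\s^2\times\s^2$. Castro
and Urbano~\cite{CU} used it to describe the minimal Lagrangian surfaces of
$\s^2\times\s^2$, and Kobayashi and Zeng~\cite{KZ} have recently treated that
case by moving frames and loop groups, removing a non-vanishing hypothesis. The
general result is due to Torralbo and Urbano~\cite[Theorems 2 and 3]{TU}, and
can be summarized in this way:
\begin{quote}\itshape
Let two conformal minimal immersions of a Riemann surface into $\s^3$ share
their Hopf differential. Then the first component of the Gauss map of one,
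together with the second component of the Gauss map of the other, is a minimal
immersion into $\s^2\times\s^2$. Up to congruence, every simply connected
minimal surface of $\s^2\times\s^2$ without complex points arises like this.
\end{quote}
Their proof of the first assertion differentiates the Gauss maps in adapted
frames and invokes the Ruh--Vilms theorem~\cite{RV}. For the second they set up
the Frenet system of a minimal surface of $\s^2\times\s^2$, prove an existence
and uniqueness theorem for its coefficients, reduce the compatibility equations
to two sinh-Gordon equations, realize the two solutions as surfaces of $\s^3$,
and compare the resulting data with the original ones.

The proof given here needs none of these steps. We regard $\s^3$ and $\s^2$ as
the unit and the unit imaginary quaternions. For a map $n$ into $\s^2$, with
$\partial n$ the complex linear part of $dn$, we consider the equation
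$d\phi=(n\,\partial n)\,\phi$. The immersions which solve it are exactly the
conformal minimal immersions with first Gauss map $n$, and its integrability
condition is exactly the harmonicity of $n$. So both directions of the
correspondence come from this equation, applied once to each factor. The two
factors interact only through a pointwise algebraic identity.

The facts about a single factor are known. Aiyama and Akutagawa~\cite{AA}
represented the surfaces of $\s^3$ with prescribed mean curvature by one
component of the Gauss map (see also~\cite{AAMU}), and our
Proposition~\ref{prop:equation} should be regarded as the minimal case of their
formula. It can also be reached through an auxiliary surface of constant mean
curvature in $\R^3$, by composing Kenmotsu's formula~\cite{K} with Lawson's
correspondence~\cite{L}. Our use of quaternions follows the first order form of
that correspondence given by Gro\ss e-Brauckmann, Kusner and
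Sullivan~\cite[\S 1]{GKS}, and formula~\eqref{eq:dn} below is Lawson's relation
between shape operators as derived there and in~\cite[\S 3]{EP}. The connection
behind our equation belongs to the usual family of flat connections of a
harmonic map~\cite{H,U}. None of these results is assumed. What we add is the
reduction of the theorem of Torralbo and Urbano to one factor, together with a
direct proof for that factor which requires no moving frame, auxiliary surface
or spectral parameter.

Section~\ref{sec:preliminaries} fixes the conventions, which are those
of~\cite{TU}, and contains the pointwise identity (Lemma~\ref{lm:kahler}).
Section~\ref{sec:equation} studies the linear equation. In
Section~\ref{sec:pairs} we deduce the two halves of the correspondence
(Theorems~\ref{thm:direct} and~\ref{thm:converse}). The converse is obtained
with equality in place of congruence, with uniqueness of the pair, and under a
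hypothesis on the complex points which is also necessary.

\section{Preliminaries}\label{sec:preliminaries}

Throughout, $\Sigma$ is a connected Riemann surface, $j$ is its complex
structure and $z=x+iy$ is any local complex coordinate. Inner products are
extended complex bilinearly. We identify $\R^4$ with the quaternions $\h$,
oriented by $(1,\mathbf i,\mathbf j,\mathbf k)$, so that $\s^3\subset\h$ and
$\s^2\subset\im\h$. For $v,w\in\im\h$ one has $vw=-\pe{v}{w}+v\times w$. Hence
the complex structure of $\s^2$ at a point $n$ is $Jv=n\times v=nv$. Its area
form is denoted by $\omega$.

We shall use two standard facts.
\begin{enumerate}[(A)]
\item A conformal immersion of $\Sigma$ is minimal if and only if it is
harmonic. A map into a Riemannian product is harmonic if and only if its
components are, and $n:\Sigma\to\s^2$ is harmonic if and only if
\[
n_{xx}+n_{yy}+(|n_x|^2+|n_y|^2)\,n=0.
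\]
\item (Frobenius theorem; see~\cite[Chapter 3]{S}.) Let $\alpha=a\,dx+b\,dy$ be
an $\im\h$-valued $1$-form on $\Sigma$. If $d\phi=\alpha\phi$ has a solution
$\phi:\Sigma\to\s^3$, then $a_y-b_x+ab-ba=0$. Conversely, if this holds and
$\Sigma$ is simply connected, there is a solution, unique up to right
multiplication by a constant of $\s^3$.
\end{enumerate}

\subsection{Surfaces of $\s^3$}
Let $\phi:\Sigma\to\s^3$ be a conformal immersion with induced metric $g_\phi$
and second fundamental form $\sigma_\phi$. Its unit normal $N$ is chosen so that
$(\phi_x,\phi_y,\phi,N)$ is positively oriented, and its Hopf differential is
$\Theta_\phi=\pe{\phi_z}{N_z}\,dz^2$. If $\phi$ is minimal, its principal
curvatures are $\pm\kappa_\phi$, where $\kappa_\phi=|\sigma_\phi|/\sqrt2$. The
two components $\Sigma\to\s^2$ of its Gauss map are
\begin{equation}\label{eq:gauss}
\nu^+_\phi=N\phi^{-1},\qquad \nu^-_\phi=-\phi^{-1}N.
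\end{equation}

These are the maps $\frac1{\sqrt2}(*(\phi\wedge N)\pm\phi\wedge N)$
of~\cite{TU}, which take values in the unit spheres of $\Lambda^2_\pm\R^4$.
Indeed, the linear maps $v\wedge w\mapsto\frac1{\sqrt2}\im(w\bar v)$ and
$v\wedge w\mapsto\frac1{\sqrt2}\im(\bar vw)$ vanish on $\Lambda^2_-\R^4$ and
$\Lambda^2_+\R^4$ respectively. They send the oriented orthonormal basis
\[
\tfrac1{\sqrt2}(1\wedge\mathbf i\pm\mathbf j\wedge\mathbf k),\quad
\tfrac1{\sqrt2}(1\wedge\mathbf j\pm\mathbf k\wedge\mathbf i),\quad
\tfrac1{\sqrt2}(1\wedge\mathbf k\pm\mathbf i\wedge\mathbf j)
\]
of the other summand to $\mathbf i,\mathbf j,\mathbf k$, and they send the two
maps of~\cite{TU} to~\eqref{eq:gauss}.

Quaternionic conjugation is an orientation reversing isometry of $\R^4$. So
$\phi^{-1}=\bar\phi$ is congruent to $\phi$, its unit normal is $-\bar N$, and
\begin{equation}\label{eq:inverse}
\nu^+_{\phi^{-1}}=-\nu^-_\phi,\qquad \Theta_{\phi^{-1}}=-\Theta_\phi.
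\end{equation}
Thanks to this, only $\nu^+$ has to be studied.

\subsection{Surfaces of $\s^2\times\s^2$}
The product carries the complex structures $J_1=(J,J)$ and $J_2=(J,-J)$. Let
$\Phi=(\Phi_1,\Phi_2):\Sigma\to\s^2\times\s^2$ be a conformal immersion with
induced metric $g$ and area form $\omega_g$. Its K\"ahler functions
$C_1,C_2:\Sigma\to[-1,1]$ and its Hopf differential $\Theta$ are given by
\begin{gather*}
C_1\,\omega_g=\Phi_1^*\omega+\Phi_2^*\omega,\qquad
C_2\,\omega_g=\Phi_1^*\omega-\Phi_2^*\omega,\\
\Theta=\tfrac12\pe{J_1\Phi_z}{J_2\Phi_z}\,dz^2.
\end{gather*}
The complex points of $\Phi$ are those at which $C_1^2=1$ or $C_2^2=1$.

For a smooth map $n:\Sigma\to\s^2$ we split $dn=\partial n+\bar\partial n$ into
its complex linear and antilinear parts, so that
$\partial n=\frac12(dn-J\circ dn\circ j)$, and we put
\[
p_n=|\partial n(\partial_x)|,\qquad q_n=|\bar\partial n(\partial_x)|.
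\]
Identifying a tangent plane of $\s^2$ with $\C$, we have
$dn=\lambda\,dz+\mu\,d\bar z$ with $|\lambda|=p_n$ and $|\mu|=q_n$. This gives
the familiar formulas
\begin{equation}\label{eq:pq}
\begin{gathered}
|n_x|^2+|n_y|^2=2(p_n^2+q_n^2),\qquad |\pe{n_z}{n_z}|=p_nq_n,\\
n^*\omega=(p_n^2-q_n^2)\,dx\wedge dy.
\end{gathered}
\end{equation}

\begin{lemma}\label{lm:kahler}
If $\Phi=(n,-m):\Sigma\to\s^2\times\s^2$ is a conformal immersion, then
$p_nq_n=p_mq_m$ and
\[
p_n^2\,|dz|^2=\tfrac14(1+C_1)(1+C_2)\,g,\qquad
p_m^2\,|dz|^2=\tfrac14(1-C_1)(1+C_2)\,g.
\]
\end{lemma}

\begin{proof}
Conformality means that $\pe{n_z}{n_z}+\pe{m_z}{m_z}=0$, so $p_nq_n=p_mq_m$.
Write $g=E|dz|^2$. As the antipodal map reverses orientation, \eqref{eq:pq}
yields $E=p_n^2+q_n^2+p_m^2+q_m^2$ and
\[
EC_1=(p_n^2-q_n^2)-(p_m^2-q_m^2),\qquad EC_2=(p_n^2-q_n^2)+(p_m^2-q_m^2).
\]
Therefore
\[
E^2(1+C_1)(1+C_2)=4(p_n^2+q_m^2)(p_n^2+p_m^2)=4p_n^2E,
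\]
where the last step uses $p_m^2q_m^2=p_n^2q_n^2$. Exchanging $n$ and $m$ changes
the sign of $C_1$ and preserves $C_2$, which gives the other formula.
\end{proof}

\section{A linear equation for minimal surfaces of $\s^3$}\label{sec:equation}

\begin{proposition}\label{prop:equation}
Given a smooth map $n:\Sigma\to\s^2$, consider the following equation for
$\phi:\Sigma\to\s^3$:
\begin{equation}\label{eq:main}
d\phi=(n\,\partial n)\,\phi.
\end{equation}
\begin{enumerate}[(i)]
\item An immersion $\phi$ solves~\eqref{eq:main} if and only if it is conformal
and minimal and $\nu^+_\phi=n$. In that case
\begin{equation}\label{eq:data}
g_\phi=p_n^2\,|dz|^2,\qquad q_n=\kappa_\phi\,p_n,\qquad
\pe{n_z}{n_z}\,dz^2=-2i\,\Theta_\phi.
\end{equation}
\item If~\eqref{eq:main} has a solution, then $n$ is harmonic. If $n$ is
harmonic and $\Sigma$ is simply connected, then~\eqref{eq:main} has a solution,
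unique up to right multiplication by a constant. A solution is an immersion if
and only if $\partial n$ has no zeroes.
\end{enumerate}
\end{proposition}

\begin{proof}
(i) Write $\alpha=d\phi\,\phi^{-1}=a\,dx+b\,dy$. Right multiplication by
$\phi^{-1}$ is a rotation of $\R^4$ which takes $(\phi_x,\phi_y,\phi)$ to
$(a,b,1)$. So $\phi$ is conformal with $\nu^+_\phi=n$ precisely when $a\perp n$
and $b=n\times a$, that is, when $\alpha$ is a complex linear map
$T\Sigma\to T_n\s^2$. Equation~\eqref{eq:main}, which reads
$\alpha=J\circ\partial n$, also implies this property. We may therefore assume
it.

Let $A$ be the shape operator, so that $dN=-d\phi\circ A$. Differentiating
$N=n\phi$ we get $-\alpha\circ A=dn+n\alpha$, and since $n\alpha=\alpha\circ j$,
\begin{equation}\label{eq:dn}
dn=-\alpha\circ(j+A).
\end{equation}
The trace-free part of $A$ is symmetric, hence antilinear. Thus, if $H$ is the
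mean curvature, $\partial n=-\alpha\circ(j+H\,\Id)$ and
\[
J\circ\partial n=\alpha-H\,\alpha\circ j.
\]
Consequently \eqref{eq:main} holds if and only if $H=0$.

When $H=0$ we have $\partial n=-\alpha\circ j$, $\bar\partial n=-\alpha\circ A$
and $A^2=\kappa_\phi^2\,\Id$. As $\alpha$ is an isometry for $g_\phi$, the first
two formulas of~\eqref{eq:data} follow. Moreover $j\partial_z=i\partial_z$ and
$g_\phi(\partial_z,\partial_z)=0$, so~\eqref{eq:dn} gives
\[
\pe{n_z}{n_z}=2i\,g_\phi(\partial_z,A\partial_z)=-2i\pe{\phi_z}{N_z}.
\]

(ii) The coefficients of $n\,\partial n=a\,dx+b\,dy$ are
\[
a=\tfrac12(nn_x+n_y),\qquad b=\tfrac12(nn_y-n_x)=n\times a.
\]
Using $vw-wv=2v\times w$ and $n_x\times n_y=\pe{n\times n_x}{n_y}\,n$, we find
\begin{align*}
2(a_y-b_x)&=n_{xx}+n_{yy}-2\,n_x\times n_y,\\
2(ab-ba)&=4|a|^2n=(|n_x|^2+|n_y|^2)\,n+2\,n_x\times n_y.
\end{align*}
The sum of the two lines shows that the integrability condition in (B) is the
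harmonic map equation in (A). Finally, for a solution of~\eqref{eq:main},
$\phi_x$ and $\phi_y$ are orthogonal and have length $p_n$, which proves the
last claim.
\end{proof}

\section{Gauss maps of pairs of minimal surfaces}\label{sec:pairs}

By a \emph{pair} we mean two conformal minimal immersions
$\phi,\psi:\Sigma\to\s^3$, in this order, with $\Theta_\phi=\Theta_\psi$. The
\emph{Gauss map of the pair} is
$(\nu^+_\phi,\nu^-_\psi):\Sigma\to\s^2\times\s^2$.

\begin{theorem}[{\cite[Theorem 2]{TU}}]\label{thm:direct}
The Gauss map of a pair $(\phi,\psi)$ is a conformal minimal immersion. Its
metric, Hopf differential and K\"ahler functions are
\begin{gather*}
g=\tfrac12\bigl((2+|\sigma_\phi|^2)\,g_\phi+(2+|\sigma_\psi|^2)\,g_\psi\bigr),
\qquad \Theta=-2i\,\Theta_\phi,\\
C_1=\frac{g_\phi-g_\psi}{g_\phi+g_\psi}
=\frac{|\sigma_\psi|-|\sigma_\phi|}{|\sigma_\psi|+|\sigma_\phi|},\qquad
C_2=\frac{2-|\sigma_\phi||\sigma_\psi|}{2+|\sigma_\phi||\sigma_\psi|}.
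\end{gather*}
\end{theorem}

\begin{remark}
A quotient of conformal metrics stands for the quotient of their conformal
factors. The first expression for $C_1$ is valid everywhere, and the second one
away from the umbilic points, which are the same for $\phi$ and $\psi$.
\end{remark}

\begin{proof}
By~\eqref{eq:inverse}, the Gauss map of the pair is $\Phi=(n,-m)$ with
$n=\nu^+_\phi$ and $m=\nu^+_{\psi^{-1}}$. Proposition~\ref{prop:equation} says
that $n$ and $m$ are harmonic and that
\[
\pe{n_z}{n_z}\,dz^2=-2i\,\Theta_\phi,\qquad
\pe{m_z}{m_z}\,dz^2=2i\,\Theta_\psi.
\]
The sum of these two differentials vanishes, so $\Phi$ is conformal, and half
their difference is $\Theta$. From~\eqref{eq:pq} and~\eqref{eq:data},
\[
g=(1+\kappa_\phi^2)\,g_\phi+(1+\kappa_\psi^2)\,g_\psi.
\]
This is positive definite, so $\Phi$ is an immersion, and it is minimal by (A).

The equality $p_nq_n=p_mq_m$ of Lemma~\ref{lm:kahler} now reads
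$\kappa_\phi g_\phi=\kappa_\psi g_\psi$, whence
$g=(1+\kappa_\phi\kappa_\psi)(g_\phi+g_\psi)$. Adding and subtracting the other
two formulas of that lemma, we obtain
\[
g_\phi+g_\psi=\tfrac12(1+C_2)\,g,\qquad g_\phi-g_\psi=\tfrac12\,C_1(1+C_2)\,g.
\]
The stated values of $C_1$ and $C_2$ follow.
\end{proof}

\begin{theorem}\label{thm:converse}
Let $\Sigma$ be simply connected and let $\Phi:\Sigma\to\s^2\times\s^2$ be a
conformal minimal immersion. Then $\Phi$ is the Gauss map of a pair
$(\phi,\psi)$ if and only if $C_1^2<1$ and $C_2>-1$ everywhere. The pair is
unique up to $(\phi,\psi)\mapsto(\phi c,c'\psi)$ with $c,c'\in\s^3$, and
\[
g_\phi=\tfrac14(1+C_1)(1+C_2)\,g,\qquad g_\psi=\tfrac14(1-C_1)(1+C_2)\,g.
\]
\end{theorem}

\begin{remark}
Any simply connected minimal surface becomes a Riemann surface once we orient it
and take the induced conformal structure. If it has no complex points, the
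inequalities above hold. So Theorem~\ref{thm:converse}
contains~\cite[Theorem~3]{TU}.
\end{remark}

\begin{proof}
Write $\Phi=(n,-m)$. By (A), the maps $n$ and $m$ are harmonic, so
Proposition~\ref{prop:equation}.(ii) provides solutions
$\phi,\chi:\Sigma\to\s^3$ of
\begin{equation}\label{eq:two}
d\phi=(n\,\partial n)\,\phi,\qquad d\chi=(m\,\partial m)\,\chi.
\end{equation}
By Lemma~\ref{lm:kahler}, both are immersions if and only if $C_1^2<1$ and
$C_2>-1$. Suppose this is so, and put $\psi=\chi^{-1}$.
Proposition~\ref{prop:equation}.(i) and~\eqref{eq:inverse} show that $\phi$ and
$\psi$ are conformal minimal immersions with the stated metrics, and that
$\nu^+_\phi=n$ and $\nu^-_\psi=-m$. Since $\Phi$ is conformal,
\[
0=\bigl(\pe{n_z}{n_z}+\pe{m_z}{m_z}\bigr)dz^2=-2i\,(\Theta_\phi-\Theta_\psi).
\]
Thus $(\phi,\psi)$ is a pair with Gauss map $\Phi$.

Conversely, if $\Phi$ is the Gauss map of a pair $(\phi,\psi)$, then $\phi$ and
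$\chi=\psi^{-1}$ are immersions which solve~\eqref{eq:two}, again by
Proposition~\ref{prop:equation}.(i). This gives both the inequalities and the
uniqueness.
\end{proof}

We close with two consequences. The first describes the image of the
correspondence up to congruence.

\begin{corollary}
A conformal minimal immersion of a simply connected $\Sigma$ into
$\s^2\times\s^2$ is congruent to the Gauss map of a pair if and only if at most
one of the four sets $\{C_1=1\}$, $\{C_1=-1\}$, $\{C_2=1\}$, $\{C_2=-1\}$ is
non-empty.
\end{corollary}

\begin{proof}
The isometries of $\s^2\times\s^2$ are generated by $O(3)\times O(3)$ and the
exchange of the factors, so they act on $(C_1,C_2)$ by signed permutations. The
isometry $(\Id,-\Id)$ exchanges $C_1$ and $C_2$, and $(-\Id,-\Id)$ changes both
signs. Hence the four conditions are permuted transitively, and
Theorem~\ref{thm:converse} applies.
\end{proof}

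The second is a coordinate-free form of the link with $\s^2\times\R$ found
in~\cite[Corollary 1]{TU}.

\begin{corollary}
Let $\Sigma$ be simply connected and let $h:\Sigma\to\R$ be a harmonic function
without critical points. Then $(n,h):\Sigma\to\s^2\times\R$ is a conformal
minimal immersion if and only if $n=\nu^+_\phi$ for a conformal minimal
immersion $\phi:\Sigma\to\s^3$ with $2i\,\Theta_\phi=h_z^2\,dz^2$.
\end{corollary}

\begin{proof}
By (A), $(n,h)$ is a conformal minimal immersion if and only if $n$ is harmonic
and $\pe{n_z}{n_z}=-h_z^2$. The last equation forces $p_nq_n=|h_z|^2>0$, so both
implications follow from Proposition~\ref{prop:equation}.
\end{proof}

\begin{thebibliography}{AAMU}

\bibitem[AA]{AA} R.~Aiyama and K.~Akutagawa.
\emph{Kenmotsu type representation formula for surfaces with prescribed mean
curvature in the $3$-sphere}. Tohoku Math. J. (2) \textbf{52} (2000), 95--105.

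\bibitem[AAMU]{AAMU} R.~Aiyama, K.~Akutagawa, R.~Miyaoka and M.~Umehara.
\emph{A global correspondence between CMC-surfaces in $S^3$ and pairs of
non-conformal harmonic maps into $S^2$}. Proc. Amer. Math. Soc. \textbf{128}
(2000), 939--941.

\bibitem[CU]{CU} I.~Castro and F.~Urbano.
\emph{Minimal Lagrangian surfaces in $\s^2\times\s^2$}. Comm. Anal. Geom.
\textbf{15} (2007), 217--248.

\bibitem[EP]{EP} J.~M.~Espinar and J.~P\'erez.
\emph{Frobenius conjugation and Jacobi functions for minimal immersions in
$\s^3$ and CMC $1$ immersions in $\R^3$}. arXiv:2610.04484.

\bibitem[GKS]{GKS} K.~Gro\ss e-Brauckmann, R.~B.~Kusner and J.~M.~Sullivan.
\emph{Triunduloids: embedded constant mean curvature surfaces with three ends
and genus zero}. J. Reine Angew. Math. \textbf{564} (2003), 35--61.

\bibitem[H]{H} N.~J.~Hitchin.
\emph{Harmonic maps from a $2$-torus to the $3$-sphere}. J. Differential Geom.
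\textbf{31} (1990), 627--710.

\bibitem[K]{K} K.~Kenmotsu.
\emph{Weierstrass formula for surfaces of prescribed mean curvature}. Math. Ann.
\textbf{245} (1979), 89--99.

\bibitem[KZ]{KZ} S.~Kobayashi and S.~Zeng.
\emph{Minimal Lagrangian surfaces in the two dimensional complex quadric via the
loop group method}. arXiv:2510.15326.

\bibitem[L]{L} H.~B.~Lawson, Jr.
\emph{Complete minimal surfaces in $S^3$}. Ann. of Math. (2) \textbf{92} (1970),
335--374.

\bibitem[RV]{RV} E.~A.~Ruh and J.~Vilms.
\emph{The tension field of the Gauss map}. Trans. Amer. Math. Soc. \textbf{149}
(1970), 569--573.

\bibitem[S]{S} R.~W.~Sharpe.
\emph{Differential Geometry: Cartan's Generalization of Klein's Erlangen
Program}. Graduate Texts in Mathematics 166, Springer, 1997.

\bibitem[TU]{TU} F.~Torralbo and F.~Urbano.
\emph{Minimal surfaces in $\s^2\times\s^2$}. arXiv:1301.1580.

\bibitem[U]{U} K.~Uhlenbeck.
\emph{Harmonic maps into Lie groups (classical solutions of the chiral model)}.
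J. Differential Geom. \textbf{30} (1989), 1--50.

\end{thebibliography}

\end{document}
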